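\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sd}{\mathsf d}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Localized orthonormal polynomial bases on conic domains]
{Approximation and localized orthonormal polynomial bases on conic domains with doubling weights}
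\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized polynomial frames on conic domains have been known for those Jacobi weights that have a simple
addition formula, a family that excludes the surface measure. We show that every doubling measure admits a
highly localized orthonormal basis of polynomials, which is also a Schauder basis of $C$ and of $L^p$,
$1\le p<\infty$. The degrees exceed the smallest possible ones by a factor of at most $1+\ve$, and the decay
can be prescribed to be $e^{-\theta\phi}$ for any concave $\phi$ with $\int^\infty\phi(u)u^{-2}\dd u<\infty$. Neither
restriction can be removed. The theorem holds on every homogeneous space whose distance is equivalent to the
Dubiner distance, a condition that is also necessary, and it covers the sphere and all convex bodies.

We also characterize best polynomial approximation on conic domains for all doubling measures. Finally, we
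determine all Jacobi weights on these domains for which the usual kernel, defined by a cut-off function, is highly
localized. The surface measure is not among them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomial kernels that concentrate near the diagonal are the main tool behind localized frames and behind direct
and inverse theorems on regular domains. The first subsection recalls where such kernels are known to exist, the
second describes what is proved here, and the third gives the plan and the notation.

\subsection{Background}
Let $\Omega$ be an infinite compact subset of a Euclidean space, and let $\Pi_n$ be the space of restrictions to
$\Omega$ of real polynomials of degree at most $n$. Let $\sd$ be a distance that induces the usual topology of
$\Omega$, with open balls $B(x,t)$. A finite nonzero Borel measure $\sw$ is \emph{doubling} if
$\sw(B(x,2t))\le L\,\sw(B(x,t))$ for all $x$ and $t$, and then $(\Omega,\sw,\sd)$ is a \emph{homogeneous space}.
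We write $\sv_n(x)=\sw(B(x,1/n))$. Kernels $L_n$, $n\ge1$, are \emph{highly localized} if there is a $\delta>0$
such that, for every $\kappa>0$,
\begin{align}
 |L_n(x,y)|&\le \frac{c_\kappa\,(1+n\sd(x,y))^{-\kappa}}{\sqrt{\sv_n(x)\sv_n(y)}}, \label{A1}\\
 |L_n(x,y)-L_n(x',y)|&\le \frac{c_\kappa\, n\sd(x,x')\,(1+n\sd(x,y))^{-\kappa}}{\sqrt{\sv_n(x)\sv_n(y)}},
 \qquad \sd(x,x')\le\frac\delta n. \label{A2}
\end{align}
These are equivalent to Assertions 1 and 2 of Xu \cite{X21}. His Assertion 3 is automatic \cite{X24}.
The usual candidate is
\begin{equation}\label{cutoff}
 \CL_n(x,y)=\sum_{k=0}^\infty \wh a\Big(\frac kn\Big)P_k(x,y),
\end{equation}
where $P_k$ is the reproducing kernel of the orthogonal polynomials of degree $k$ in $L^2(\sw)$, and $\wh a$ is a
$C^\infty$ function with $0\le\wh a\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. It is highly localized
for classical weights on the sphere, the ball and the simplex, and it leads there to the tight frames known as
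needlets \cite{IPX,NPW,PX}.

In \cite{X21} this theory is put in an axiomatic form and applied, for $d\ge2$, to the conic surface and the solid cone,
$$
 \VV_0^{d+1}=\{(x,t):\|x\|=t\le1\},\qquad \VV^{d+1}=\{(x,t):\|x\|\le t\le1\},\qquad x\in\RR^d,
$$
with the Jacobi weights $\sw_{\beta,\gamma}=t^\beta(1-t)^\gamma$ and
$W_{\beta,\gamma,\mu}=t^\beta(1-t)^\gamma(t^2-\|x\|^2)^{\mu-1/2}$, respectively. Localized tight frames are obtained
for $\sw_{-1,\gamma}$ and $W_{0,\gamma,\mu}$ with $\gamma\ge-\frac12$ and $\mu\ge0$, together with a
characterization of best approximation by a $K$-functional. On the solid cone, \eqref{A2} and the inverse theorem
are obtained for $\mu=0$, and \eqref{A2} for $\mu>0$ is left open. Other doubling weights have tight frames in
\cite{X21}, but with no localization. The proofs rest on addition formulas, and the survey \cite{X24} lists the few
spaces to which the method applies. Ge and Xu \cite{GX} have since introduced a modulus of smoothness based on
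differences, again with the help of the kernels for special Jacobi weights.

A frame is redundant. Orthonormal polynomial Schauder bases have been studied mainly in one variable.
Privalov \cite{Pr} showed that the degree of the $k$-th element of a polynomial basis of $C[-1,1]$ can be
kept below $(1+\ve)k$, and that $\ve$ cannot be dropped. Orthonormal bases with this growth were found on the circle
\cite{LS}, and on the interval for the Chebyshev, Legendre and Jacobi weights \cite{KPS,Sk,PS}; see \cite{PSp} for the
square. We know of no such basis, localized or not, on the cone, the ball, or the sphere of dimension at least two.

\subsection{New contributions}
We replace the addition formula by a condition on the distance alone. The Dubiner distance \cite{Du} of $\Omega$ is
\begin{equation}\label{dubiner}
 \rho(x,y)=\sup\Big\{\tfrac1n\big|\arccos P(x)-\arccos P(y)\big|:\ n\ge1,\ P\in\Pi_n,\ \|P\|_\infty\le1\Big\}.
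\end{equation}
We call a homogeneous space a \emph{Dubiner space} if $\sd\sim\rho$.

\subsubsection{Localized orthonormal bases}
The main result is Theorem \ref{thm:main}. Let
$$
 \nu_k=\min\{n:\dim\Pi_n\ge k\},
$$
the smallest degree that can accommodate $k$ independent polynomials. On every Dubiner space, and for every
$\ve>0$, there are an orthonormal basis $\{\psi_k\}$ of $L^2(\sw)$ and points $z_k$ such that
$$
 \deg\psi_k\le(1+\ve)\nu_k,\qquad
 |\psi_k(x)|\le c\,\frac{e^{-\theta\phi(\nu_k\sd(x,z_k))}}{\sqrt{\sv_{\nu_k}(z_k)}}\quad(k\ge2),
$$
and the kernels of all partial sums are highly localized. Here $\phi$ is any prescribed concave rate with
$\int_1^\infty\phi(u)u^{-2}\dd u<\infty$. Thus the needlet frame is replaced by a basis, and no condition beyond
doubling is put on the measure. Theorem \ref{thm:sharp} shows that the condition $\sd\sim\rho$, the condition on
$\phi$, and the factor $1+\ve$ are all needed. In particular, every space that is localizable in the sense of
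\cite{X21} is a Dubiner space.

\subsubsection{Best approximation by polynomials}
A general doubling measure has no associated differential operator, so we measure smoothness by local polynomial
approximation. Theorem \ref{thm:approx} gives matching direct and inverse estimates of every integer order in
$L^p(\sw)$, $1\le p\le\infty$, under two geometric assertions that do not involve $\sw$.

\subsubsection{Conic surface and cone}
Both theorems hold for every doubling measure on $\VV_0^{d+1}$, on $\VV^{d+1}$, and on any convex body
(Theorem \ref{thm:cones}). The change of kernel cannot be avoided. By Theorem \ref{thm:cutoff}, the kernel
\eqref{cutoff} for a Jacobi weight is highly localized if and only if $\beta=-1$ on the surface, or $\beta=0$ on
the solid cone. In these cases all $\gamma>-1$ and $\mu>-\frac12$ are allowed, and the $K$-functional theorem of
\cite{X21} holds in this whole range. This settles the case $\mu>0$ left open there.

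\medskip
Several ingredients have precedents. Dai and Prymak \cite{DP} built fast decreasing polynomials on convex bodies,
and we use two of their theorems. Mhaskar and Prestin \cite{MP} multiplied a reproducing kernel of one variable by
a fast decreasing polynomial. Marzo and Ortega-Cerd\`a \cite{MO1,MO2} localized the Lagrange polynomials of
Fekete points on the sphere, and orthonormalized localized systems by means of Jaffard's lemma \cite{J}. The
passage from nested interpolating spaces to wavelets follows Auscher and Hyt\"onen \cite{AH}. The new steps that
make these devices work together are Lemma \ref{lem:G}, which gives fast decreasing polynomials that depend
polynomially on their center, and Proposition \ref{prop:nodes}, which gives \emph{nested} nodes with uniformly
bounded Lagrange polynomials. The nodes maximize determinants, so our bases are less explicit than needlets.

Direct and inverse theorems in terms of local approximation in the distance $\rho$ go back to Dubiner \cite{Du};
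see \cite{DP2,T1,T2} for moduli defined by differences. Theorem \ref{thm:approx} is of Dubiner's type, and its
purpose here is to cover all doubling measures on conic domains. We do not compare its modulus with those of
\cite{GX,X21}.

\subsection{Organization and convention}
Section 2 constructs the bases, Section 3 treats best approximation, and Section 4 deals with convex bodies and
conic domains. The norm of $L^p(\sw)$ is $\|\cdot\|_p$, and $L^\infty$ stands for $C(\Omega)$. A kernel and its
integral operator with respect to $\sw$ are denoted by the same letter. The constants $c>0$ and
$\theta\in(0,1]$ depend only on fixed parameters and may change at each occurrence. We write $A\sim B$ when
$A/B$ lies between two positive constants.

\section{Homogeneous spaces with localized orthonormal bases}

The first subsection collects facts on the distance and the measure. Fast decreasing kernels are built in the second
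subsection and give local polynomial inequalities in the third. The nested nodes are chosen in the fourth, the main
theorem is proved in the fifth, and its sharpness is shown in the sixth.

\subsection{Distance and doubling measures}
By \eqref{dubiner},
\begin{equation}\label{bern}
 |P(x)-P(y)|\le n\rho(x,y)\|P\|_\infty,\qquad P\in\Pi_n.
\end{equation}
The next lemma is a converse; compare \cite{PV}.

\begin{lem}\label{lem:sep}
If $x\ne y$, there is a polynomial $q$ of degree at most $4\pi/\rho(x,y)$ with $\|q\|_\infty\le1$ and
$q(x)-q(y)\ge\frac12$. Hence $\rho\le c\,\sd$ whenever \eqref{bern} holds with $c\,\sd$ in place of $\rho$.
\end{lem}

\begin{proof}
Choose $P\in\Pi_k$ with $\|P\|_\infty\le1$ so that $a=\arccos P(x)$ and $b=\arccos P(y)$ satisfy
$|a-b|\ge k\rho(x,y)/2$. Let $N=\lceil2\pi/|a-b|\rceil$ and
$F(s)=\big(\frac{\sin(Ns/2)}{N\sin(s/2)}\big)^2$. Define $R$, of degree at most $N-1$, by
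$R(\cos s)=F(s-a)+F(s+a)-1$. Then $|R|\le1$ on $[-1,1]$ and $R(\cos a)\ge0$. Both $b\pm a$ are at distance at
least $|a-b|$ from $2\pi\mathbb Z$, so $F(b\pm a)\le\frac14$ and $R(\cos b)\le-\frac12$. Take $q=R\circ P$.
\end{proof}

Let $\alpha=\log_2L$. The doubling condition gives $\sv_n(x)\le c(1+n\sd(x,y))^\alpha\sv_n(y)$. It also shows that a
$\delta/n$-separated set has at most $c(1+s/\delta)^\alpha$ points in a ball of radius $s/n$.

\begin{defn}
An admissible rate is an increasing concave function $\phi$ on $[0,\infty)$ with $\phi(0)=0$,
$\phi(u)/\log u\to\infty$ as $u\to\infty$, and
\begin{equation}\label{rate}
 \int_1^\infty\frac{\phi(u)}{u^2}\dd u<\infty.
\end{equation}
We put $\Phi_n(x,y)=e^{-\phi(n\sd(x,y))}$. Kernels $L_n$ are $\phi$-localized if
$$
 |L_n(x,y)|\le c\,\Phi_n(x,y)^\theta\big/\sqrt{\sv_n(x)\sv_n(y)}.
$$
\end{defn}

For example, $\phi(u)=\sqrt u$ is admissible, and so is a rate comparable to $u/\log^{1+\ve}(e+u)$. We fix one
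admissible rate. By concavity,
\begin{equation}\label{sub}
 \Phi_n(x,z)\Phi_n(z,y)\le\Phi_n(x,y),\qquad\text{and}\qquad \Phi_m\le c\,\Phi_n^{1/l}\quad\text{if } n\le l(m+1),\ l\ge1.
\end{equation}
The function $(1+n\sd)^\kappa\Phi_n^\theta$ is bounded for every $\kappa$. Hence, next to a factor
$\Phi_n(x,y)^\theta$, we may exchange $\sv_n(x)$ and $\sv_n(y)$ at the cost of decreasing $\theta$. Summing over
dyadic annuli gives, for every $\delta/n$-separated set $\Xi$,
\begin{equation}\label{sum}
 \int_\Omega\Phi_n(x,y)^\theta\frac{\dd\sw(y)}{\sv_n(y)}\le c,\qquad \sum_{z\in\Xi}\Phi_n(x,z)^\theta\le c.
\end{equation}
The same bounds hold for $(1+n\sd)^{-\kappa}$ if $\kappa>2\alpha$. By \eqref{sub} and \eqref{sum}, the sum over
$z\in\Xi$ of $\Phi_n(x,z)^\theta\Phi_n(z,y)^\theta$, and its integral against $\dd\sw(z)/\sv_n(z)$, are at most
$c\,\Phi_n(x,y)^{\theta/2}$. By Schur's test, kernels that satisfy \eqref{A1} are uniformly bounded operators on
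$L^p(\sw)$, $1\le p\le\infty$. We use these rules without further comment.

In the next four subsections, $(\Omega,\sw,\sd)$ is a Dubiner space.

\subsection{Fast decreasing kernels}

\begin{lem}\label{lem:G}
For every integer $n\ge0$ there is a symmetric polynomial $G_n(x,y)$, of degree at most $n$ in each variable, such that
$$
 G_n(x,x)=1,\qquad 0\le G_n(x,y)\le\min\{1,c\,\Phi_n(x,y)\},\qquad x,y\in\Omega.
$$
\end{lem}

\begin{proof}
Let $z\in\Omega$ and $0<t\le\diam\Omega$. Take a maximal $\delta t$-separated subset $y_1,\dots,y_M$ of the annulus
$t\le\sd(z,y)\le2t$. Let $q_i$ be given by Lemma \ref{lem:sep} for the pair $z,y_i$, so that $\deg q_i\le c/t$.
For a small fixed $\delta$, \eqref{bern} gives $q_i(z)-q_i\ge\frac14$ on $B(y_i,\delta t)$, and $M\le c$. Put
$$
 A_{z,t}=1-\frac1{4M}\sum_{i=1}^M\big(q_i-q_i(z)\big)^2,
$$
or $A_{z,t}=1$ if the annulus is empty. Then $0\le A_{z,t}\le1$, $A_{z,t}(z)=1$, and $A_{z,t}\le1-\eta$ on the
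annulus, for a fixed $\eta>0$.

Fix an integer $l$ with $(1-\eta)^l\le2^{-\alpha-2}$ and define
$$
 T_z=\prod_{k\ge0,\ 2^kt\le\diam\Omega}\big(A_{z,2^kt}\big)^{l(k+1)}.
$$
Its degree is at most $c/t$. Moreover $T_z(z)=1$, $0\le T_z\le1$, and
$T_z(y)\le\min\{\frac14,(t/\sd(z,y))^{\alpha+1}\}$ when $\sd(z,y)\ge t$. By \eqref{bern} there is a fixed
$\delta'\le1$ such that $T_z\ge\frac34$ on $B(z,\delta't)$. Let $\Xi$ be a maximal $\delta't$-separated subset of
$\Omega$. Then $\sum_{z\in\Xi}T_z^2\le c_0$ on $\Omega$, and we set
$$
 D_t(x,y)=\frac1{2c_0}\sum_{z\in\Xi}\big(T_z(x)-T_z(y)\big)^2.
$$
This symmetric polynomial has degree at most $c/t$, takes values in $[0,1]$, and vanishes on the diagonal. If
$\sd(x,y)\ge2t$, a point $z\in\Xi\cap B(x,\delta't)$ shows that $D_t(x,y)\ge\eta':=1/(8c_0)$.

Let $G_0=1$. For $n\ge1$ put $l_k=\lceil\phi(2^{k+2})/\eta'\rceil$ and
$$
 G_n=\prod_{k\ge k_0,\ 2^k/n\le\diam\Omega}\big(1-D_{2^k/n}\big)^{l_k}.
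$$
The degree is at most $cn\sum_{k\ge k_0}l_k2^{-k}$. By \eqref{rate}, this is at most $n$ for a large fixed $k_0$.
If $2^{k+1}\le n\sd(x,y)<2^{k+2}$ with $k\ge k_0$, then $G_n(x,y)\le e^{-\eta'l_k}\le\Phi_n(x,y)$. If
$n\sd(x,y)<2^{k_0+1}$, then $1\le c\,\Phi_n(x,y)$.
\end{proof}

\subsection{An auxiliary maximal function}
As in \cite{Dai,X21}, local inequalities are expressed through a maximal function, here
$$
 P_n^*(x)=\max_{y\in\Omega}|P(y)|\,\Phi_n(x,y).
$$

\begin{lem}\label{lem:local}
Fix $l\ge1$. Let $n\ge1$ and let $P$ have degree at most $ln$. Then
\begin{align}
 |P(x)-P(x')|&\le c\,n\sd(x,x')P_n^*(x), && \sd(x,x')\le1/n, \label{locB}\\
 P_n^*(x)^p&\le\frac c{\sv_n(x)}\int_\Omega|P(y)|^p\Phi_n(x,y)^{1/2}\dd\sw(y), && 1\le p<\infty. \label{locN}
\end{align}
Consequently $\|P_n^*\|_p\le c\|P\|_p$ for $1\le p\le\infty$, and for every $\delta/n$-separated set $\Xi$,
\begin{equation}\label{MZ}
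 \sum_{z\in\Xi}\sv_n(z)P(z)^2\le c\|P\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Let $g=P\,G_n(x,\cdot)$, so that $g(x)=P(x)$ and $\|g\|_\infty\le cP_n^*(x)$. We have
$$
 P(x)-P(x')=g(x)-g(x')-P(x')\big(G_n(x,x)-G_n(x,x')\big),
$$
and \eqref{locB} follows by applying \eqref{bern} to $g$ and to $G_n(x,\cdot)$.

Let $|g|$ attain its maximum at $y_0$. By \eqref{bern}, $|g|\ge|P(x)|/2$ on a ball $B=B(y_0,\delta/n)$ with fixed
$\delta$. Hence
$$
 |P(x)|^p\le\frac c{\sv_n(y_0)}\int_B|P(y)|^p\Phi_n(x,y)\dd\sw(y)
 \le\frac c{\sv_n(x)}\int_\Omega|P(y)|^p\Phi_n(x,y)^{1/2}\dd\sw(y).
$$
Apply this at a point $x'$, multiply by $\Phi_n(x,x')$, and use \eqref{sub} together with
$\Phi_n(x,x')^{1/2}/\sv_n(x')\le c/\sv_n(x)$. This gives \eqref{locN}. The last two statements follow from
\eqref{sum}.
\end{proof}

Applying \eqref{locB} to $P=L_n(\cdot,y)$ shows that the second localization estimate is never an extra condition.

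\begin{cor}\label{cor:A2}
If $L_n(x,y)$ has degree at most $ln$ in $x$ and satisfies \eqref{A1}, then it satisfies \eqref{A2}. If it is
$\phi$-localized, then \eqref{A2} holds with $\Phi_n(x,y)^\theta$ in place of $(1+n\sd(x,y))^{-\kappa}$.
\end{cor}

We can already write down a localized kernel for any doubling measure. Let $R_m=\sum_{k\le m}P_k$ be the
reproducing kernel of $\Pi_m$ in $L^2(\sw)$.

\begin{prop}\label{prop:kernel}
Let $g=\lfloor n/2\rfloor$ and $L_n(x,y)=R_{n+g}(x,y)\,G_g(x,y)$. These kernels are symmetric, $\phi$-localized,
of degree at most $2n$ in each variable, and $L_nP=P$ for $P\in\Pi_n$.
\end{prop}

\begin{proof}
Since $P\,G_g(x,\cdot)\in\Pi_{n+g}$, we have $L_nP(x)=P(x)G_g(x,x)=P(x)$. By \eqref{locN} with $p=2$,
$R_{n+g}(x,x)\le c/\sv_n(x)$. Now use the Cauchy--Schwarz inequality and Lemma \ref{lem:G}.
\end{proof}

\subsection{Nested interpolation nodes}
The following nodes are chosen by a blockwise version of Leja's greedy rule.

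\begin{prop}\label{prop:nodes}
Let $0=m_0<m_1<\cdots$ be integers with $m_{j+1}\ge q\,m_j$ for a fixed $q>1$. There are sets
$\Lambda_0\subset\Lambda_1\subset\cdots\subset\Omega$ such that $\Lambda_j$ is unisolvent for $\Pi_{m_j}$, is
$1/m_j$-separated with respect to $\rho$ when $j\ge1$, and has Lagrange polynomials $\ell_{j,z}\in\Pi_{m_j}$,
$z\in\Lambda_j$, that satisfy
$$
 \sup_{j\ge0}\ \max_{z\in\Lambda_j}\|\ell_{j,z}\|_\infty<\infty.
$$
\end{prop}

\begin{proof}
Let $\Lambda_0$ be a single point. The evaluations at $\Lambda_{j-1}$ are linearly independent on $\Pi_{m_j}$, so
$\Lambda_{j-1}$ can be completed to a unisolvent set for $\Pi_{m_j}$. Let $\Lambda_j$ be a completion that maximizes
the modulus of the Vandermonde determinant. By Cramer's rule,
\begin{equation}\label{new}
 \|\ell_{j,z}\|_\infty=1,\qquad z\in\Lambda_j\setminus\Lambda_{j-1}.
\end{equation}
By \eqref{bern}, such a point $z$ has $\rho$-distance at least $1/m_j$ from every other point of $\Lambda_j$. The
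separation follows by induction.

We first control one step. For $z\in\Lambda_{j-1}$, the polynomial
$f=\ell_{j-1,z}\,G_{m_j-m_{j-1}}(z,\cdot)$ belongs to $\Pi_{m_j}$, and Lagrange's formula reads
$$
 f=\ell_{j,z}+\sum_{y\in\Lambda_j\setminus\Lambda_{j-1}}f(y)\ell_{j,y}.
$$
Since $m_j-m_{j-1}\ge(1-1/q)m_j$, \eqref{sum} and \eqref{new} give
$\|\ell_{j,z}\|_\infty\le A\|\ell_{j-1,z}\|_\infty$ with a constant $A\ge1$. Therefore, for every $k\ge1$,
\begin{equation}\label{young}
 \|\ell_{j,z}\|_\infty\le A^k\qquad\text{if $j\le k$, or if $j>k$ and $z\in\Lambda_j\setminus\Lambda_{j-k}$.}
\end{equation}

The older nodes are far apart at the scale $1/m_j$, which stops this growth. Let $j>k$ and $z\in\Lambda_{j-k}$. Every
other $y\in\Lambda_{j-k}$ satisfies $m_j\rho(z,y)\ge q^k$. Hence, for some fixed $\delta>0$,
$$
 \sum_{y\in\Lambda_{j-k}\setminus\{z\}}G_{m_j}(z,y)
 \le c\,e^{-\phi(\delta q^k)/2}\sum_{y\in\Lambda_j}\Phi_{m_j}(z,y)^{1/2}\le\frac12
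$$
if $k$ is large. Fix such a $k$, which does not depend on $j$. Lagrange's formula for $G_{m_j}(z,\cdot)$ gives
$$
 \ell_{j,z}=G_{m_j}(z,\cdot)-\sum_{y\in\Lambda_j\setminus\{z\}}G_{m_j}(z,y)\,\ell_{j,y}.
$$
Let $M_j=\max_{y\in\Lambda_j}\|\ell_{j,y}\|_\infty$. Split the sum according to whether $y\in\Lambda_{j-k}$. By
\eqref{young} and \eqref{sum}, we obtain $\|\ell_{j,z}\|_\infty\le1+cA^k+M_j/2$. Together with \eqref{young}, this
bounds $M_j$ independently of $j$.
\end{proof}

\subsection{Localized orthonormal bases}

\begin{thm}\label{thm:main}
Let $(\Omega,\sw,\sd)$ be a Dubiner space, let $\ve>0$, and let $\phi$ be an admissible rate. There are an
orthonormal basis $\psi_1,\psi_2,\dots$ of $L^2(\sw)$ and points $z_1,z_2,\dots$ of $\Omega$ with the following
properties, in which $n=\nu_k$ and the constants do not depend on $k$.
\begin{enumerate}[\quad\rm(i)]
\item $\psi_k$ is a polynomial of degree at most $(1+\ve)n$, and it is orthogonal to all polynomials of degree less
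than $n/(1+\ve)$.
\item For $k\ge2$, the points $z_1,\dots,z_k$ are $((1+\ve)n)^{-1}$-separated with respect to $\rho$, and
$$
 |\psi_k(x)|\le c\,\Phi_n(x,z_k)^\theta\big/\sqrt{\sv_n(z_k)}.
$$
\item For $k\ge2$, the kernel $S_k(x,y)=\sum_{i\le k}\psi_i(x)\psi_i(y)$ satisfies
$$
 |S_k(x,y)|\le c\,\Phi_n(x,y)^\theta\big/\sqrt{\sv_n(x)\sv_n(y)},
$$
and also \eqref{A2} with $\Phi_n(x,y)^\theta$ in place of the power.
\item $\{\psi_k\}$ is a Schauder basis of $C(\Omega)$ and of $L^p(\sw)$, $1\le p<\infty$.
\end{enumerate}
\end{thm}

The proof uses a form of Jaffard's lemma \cite{J}, whose short proof we include.

\begin{lem}\label{lem:orth}
Let $\Xi$ be $\delta/n$-separated, and let the functions $f_z$, $z\in\Xi$, satisfy
\begin{equation}\label{mol}
 |f_z(x)|\le c\,\Phi_n(x,z)^\theta\big/\sqrt{\sv_n(z)}.
\end{equation}
Then $\|\sum a_zf_z\|_2^2\le c\sum a_z^2$. If also $\sum a_z^2\le c\|\sum a_zf_z\|_2^2$ for all real $a_z$, then the
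span of the $f_z$ has an orthonormal basis, indexed by $\Xi$, that satisfies \eqref{mol}. The new constants do not
depend on $n$ or $\Xi$.
\end{lem}

\begin{proof}
The Gram matrix $A$ satisfies $|A_{zy}|\le c\,\Phi_n(z,y)^\theta$, so $A\le c_1I$ by Schur's test. This is the first
claim. Under the second hypothesis, $R=I-A/c_1$ has norm at most some fixed $q<1$. By \eqref{sub} and \eqref{sum},
$|(R^k)_{zy}|\le M^k\Phi_n(z,y)^{\theta/2}$ for a constant $M$. Since also $|(R^k)_{zy}|\le q^k$,
$$
 |(R^k)_{zy}|\le(q^{1-s}M^s)^k\,\Phi_n(z,y)^{s\theta/2},\qquad 0<s<1.
$$
Choose $s$ with $q^{1-s}M^s<1$. The binomial series for $(I-R)^{-1/2}$ then gives
$|(A^{-1/2})_{zy}|\le c\,\Phi_n(z,y)^{s\theta/2}$. The functions $\sum_y(A^{-1/2})_{zy}f_y$ form the required basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $0<\tau<1$ with $(1+2\tau)^2\le1+\ve$. Starting from $n_0=0$, define
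$$
 g_j=\lfloor\tau n_j\rfloor,\qquad m_j=n_j+g_j,\qquad n_{j+1}=m_j+g_j+1,\qquad N_j=m_j+1.
$$
Then $m_{j+1}\ge(1+\tau/2)m_j$, $N_{j+1}\sim N_j\sim g_j+1$, and for $j\ge1$,
\begin{equation}\label{deg}
 m_j+g_j\le(1+2\tau)n_j\le(1+\ve)(n_{j-1}+1).
\end{equation}

\emph{Interpolating spaces.} With $\Lambda_j$ from Proposition \ref{prop:nodes}, put
$$
 \varphi_{j,z}=\ell_{j,z}\,G_{g_j}(\cdot,z),\qquad \CU_j=\operatorname{span}\{\varphi_{j,z}:z\in\Lambda_j\},\qquad
 I_jf=\sum_{z\in\Lambda_j}f(z)\varphi_{j,z}.
$$
We have $\varphi_{j,z}(y)=\delta_{zy}$ for $y\in\Lambda_j$, so $I_j$ is a projection onto $\CU_j$, and
$|\varphi_{j,z}(x)|\le c\,\Phi_{N_j}(x,z)^\theta$. If $P\in\Pi_{n_j}$, then $P\,G_{g_j}(x,\cdot)\in\Pi_{m_j}$, so
$$
 P(y)G_{g_j}(x,y)=\sum_{z\in\Lambda_j}P(z)G_{g_j}(x,z)\ell_{j,z}(y).
$$
Setting $y=x$ gives $I_jP=P$. Therefore
\begin{equation}\label{nest}
 \Pi_{n_j}\subset\CU_j\subset\Pi_{m_j+g_j}\subset\CU_{j+1},\qquad \dim\CU_j=\dim\Pi_{m_j}.
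\end{equation}

\emph{Orthogonal projections.} The functions $f_{j,z}=\varphi_{j,z}/\sqrt{\sv_{N_j}(z)}$ satisfy \eqref{mol} with
$n=N_j$. If $f=\sum a_zf_{j,z}$, then $a_z=f(z)\sqrt{\sv_{N_j}(z)}$, and \eqref{MZ} gives
\begin{equation}\label{riesz}
 \sum a_z^2\le c\|f\|_2^2.
\end{equation}
By Lemma \ref{lem:orth}, $\CU_j$ has an orthonormal basis satisfying \eqref{mol}. Hence the kernel $Q_j$ of the
orthogonal projection onto $\CU_j$ is $\phi$-localized with $n=N_j$. The first claim of that lemma and \eqref{MZ}
also give
\begin{equation}\label{Ibound}
 \|I_{j-1}h\|_2\le c\|h\|_2,\qquad h\in\CU_j.
\end{equation}

\emph{Orthogonal complements.} For $j\ge1$ and $z\in\Lambda_j\setminus\Lambda_{j-1}$, let
$h_z=f_{j,z}-Q_{j-1}f_{j,z}$. These functions lie in $\CU_j\ominus\CU_{j-1}$, their number is the dimension of that
space, and they satisfy \eqref{mol} with $n=N_j$. Let $h=\sum a_zh_z$ and $f=\sum a_zf_{j,z}$, both sums being over
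$\Lambda_j\setminus\Lambda_{j-1}$. Because the nodes are nested, $f$ vanishes on $\Lambda_{j-1}$. Thus
$I_{j-1}h=-Q_{j-1}f$, that is,
$$
 f=h-I_{j-1}h.
$$
By \eqref{riesz} and \eqref{Ibound}, $\sum a_z^2\le c\|h\|_2^2$. Lemma \ref{lem:orth} now gives an orthonormal basis
of $\CU_j\ominus\CU_{j-1}$ that is indexed by $\Lambda_j\setminus\Lambda_{j-1}$ and satisfies \eqref{mol} with $n=N_j$.

\emph{Conclusion.} Let $\psi_1$ be the normalized constant and $\Lambda_0=\{z_1\}$. List the bases just found, with
their nodes, for $j=1,2,\dots$ and in any order within a level. If $\psi_k$ has level $j\ge1$, then
$\dim\Pi_{m_{j-1}}<k\le\dim\Pi_{m_j}$, so
$$
 n_{j-1}+1\le\nu_k\le m_j.
$$
By \eqref{nest}, $\psi_k$ belongs to $\Pi_{m_j+g_j}$ and is orthogonal to $\Pi_{n_{j-1}}$. Hence \eqref{deg} gives
(i), and also $m_j\le(1+\ve)\nu_k$, from which (ii) follows. The kernel $S_k$ is the sum of $Q_{j-1}$ and of terms
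$\psi_i(x)\psi_i(y)$ of level $j$, whose centers are distinct points of $\Lambda_j$. This and Corollary \ref{cor:A2}
give (iii). Finally, the operators $S_k$ are uniformly bounded on $L^p(\sw)$, and each polynomial is fixed by $S_k$
for large $k$. Since polynomials are dense, the system is complete and (iv) holds.
\end{proof}

The proof also shows that the operators $I_j$, which interpolate at $\dim\Pi_{m_j}$ nested nodes and reproduce
$\Pi_{n_j}$, are uniformly bounded on $C(\Omega)$. Theorem \ref{thm:main} applies to the sphere, where $\rho$ is
equivalent to the geodesic distance by Bernstein's inequality on great circles.

\subsection{Sharpness}

\begin{thm}\label{thm:sharp}
\begin{enumerate}[\rm(a)]
\item Let $(\Omega,\sw,\sd)$ be a homogeneous space. Highly localized kernels $L_n$ that reproduce $\Pi_n$ and have
degree $O(n)$ in each variable exist if and only if $\sd\sim\rho$.
\item Suppose that $\Omega$ contains a line segment and that $\phi$ has all the properties of an admissible rate
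except \eqref{rate}, which fails. Then no orthonormal basis satisfies {\rm(i)} and {\rm(iii)} of Theorem \ref{thm:main}.
\item If $\Omega$ is a convex body or $\VV_0^{d+1}$, then no orthonormal basis satisfies {\rm(iv)} and {\rm(i)} with $\ve=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Sufficiency is Proposition \ref{prop:kernel} and Corollary \ref{cor:A2}. Conversely, integrating \eqref{A2}
against $P\in\Pi_n$ gives $|P(x)-P(x')|\le cn\sd(x,x')\|P\|_\infty$ for $\sd(x,x')\le\delta/n$. This is trivial for
the other pairs, so $\rho\le c\,\sd$ by Lemma \ref{lem:sep}. By \eqref{A1} there is a constant $R$ such that the
integral of $|L_n(x,\cdot)|$ outside $B(x,R/n)$ is at most $\frac14$. Given $x\ne y$, let
$n=\lceil2R/\sd(x,y)\rceil$ and $P=L_n\one_{B(x,R/n)}$. Then $\|P\|_\infty\le c$, $P(x)\ge\frac34$ and
$|P(y)|\le\frac14$. By \eqref{bern}, $\frac12\le cn\rho(x,y)$, so $\sd\le c\rho$.

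(b) Let $x$ be the midpoint of the segment and $k=\dim\Pi_n$. Since $S_k1=1$, the polynomial
$P=S_k\one_{B(x,R/n)}$ satisfies $P(x)\ge\frac34$ for a large fixed $R$. It has degree $O(n)$, and
$|P(y)|\le c\,\Phi_n(x,y)^\theta$. Linear polynomials show that $\|x-y\|\le c\rho(x,y)$. Restricting to the
segment and rescaling, we obtain for all $n$ polynomials $p_n$ of degree at most $n$ with $p_n(0)=1$ and
$|p_n(s)|\le ce^{-\theta\phi(n|s|)}$ on $[-1,1]$. By the theorem of Ivanov and Totik \cite{IT}, such polynomials
exist only if \eqref{rate} holds.

(c) There are an affine function $\ell:\Omega\to[0,1]$ and a segment $J\subset\Omega$ that $\ell$ maps bijectively
onto $[0,1]$. If $\ve=0$ and $k=\dim\Pi_n$, then $S_k$ is a projection onto $\Pi_n$. Hence
$f\mapsto S_k(f\circ\ell)|_J$ defines a projection of $C[0,1]$ onto the polynomials of degree at most $n$. Its norm is
at least $c\log n$ by the Lozinski--Kharshiladze theorem \cite[Chapter 6]{Ch}, which contradicts (iv).
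\end{proof}

\section{Polynomial approximation on homogeneous spaces}

In this section $(\Omega,\sw,\sd)$ is a Dubiner space and $r$ is a positive integer. The first subsection defines the
modulus of smoothness and states the characterization, and the second contains the proof.

\subsection{Characterization of best approximation}
Let $E_n(f)_p=\inf_{P\in\Pi_n}\|f-P\|_p$. Define
\begin{align*}
 e(f;x,t)&=\inf_{q\in\Pi_{r-1}}\bigg(\frac1{\sw(B(x,t))}\int_{B(x,t)}|f-q|^p\dd\sw\bigg)^{1/p},\\
 \omega_r(f,t)_p&=\|e(f;\cdot,t)\|_p,
\end{align*}
with suprema in place of integrals when $p=\infty$. We need two geometric assertions.

\medskip\noindent
{\bf Assertion A.} {\it Any $x,y\in\Omega$ are the endpoints $\gamma(0),\gamma(1)$ of a path in $\Omega$ such that
$\sd(\gamma(s),\gamma(s'))\le|s-s'|^{1/2}\sd(x,y)$ and
$$
 \max_{[0,1]}|q\circ\gamma|\le c\max_{[0,1/4]}|q\circ\gamma|,\qquad q\in\Pi_{r-1}.
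$$}

\noindent
{\bf Assertion B.} {\it For $P\in\Pi_n$, $x\in\Omega$ and $t>0$, there is a $q\in\Pi_{r-1}$ such that
$|P-q|\le c(nt)^r\|P\|_\infty$ on $B(x,t)$.}

\medskip
Assertion B is trivial for $nt\ge1$, and it is unchanged if $\sd$ is replaced by an equivalent distance.

\begin{thm}\label{thm:approx}
Assume Assertions A and B. For $1\le p\le\infty$ and $f\in L^p(\sw)$, we have
\begin{enumerate}[\quad\rm(i)]
\item the direct estimate
$$
 E_n(f)_p\le c\,\omega_r(f,1/n)_p,\qquad n\ge2r;
$$
\item the inverse estimate
$$
 \omega_r(f,1/n)_p\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_p,\qquad n\ge1.
$$
\end{enumerate}
\end{thm}

\subsection{Proof of the characterization}

\begin{lem}\label{lem:remez}
Assume Assertion A. There is a $\kappa$ such that, for $q\in\Pi_{r-1}$, $R\ge1$ and $t>0$,
$$
 \sup_{B(x,Rt)}|q|\le\frac{cR^\kappa}{\sw(B(x,t))}\int_{B(x,t)}|q|\dd\sw.
$$
\end{lem}

\begin{proof}
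We may assume $t\le2\diam\Omega$. Let $M=\sup_{B(x,t/2)}|q|$. By Assertion A, doubling the radius of a ball
multiplies the supremum of $|q|$ by at most a constant. Hence $\sup_{B(x,Rt)}|q|\le cR^\kappa M$. Choose
$y\in B(x,t/2)$ with $|q(y)|\ge M/2$, and let $n=\lceil1/t\rceil$. The growth bound gives $q_n^*(y)\le cM$. By
\eqref{locB}, $|q|\ge M/4$ on a ball $B(y,\delta t)\subset B(x,t)$ with fixed $\delta$, whose measure is comparable
to that of $B(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We treat $p<\infty$. For $p=\infty$, the $p$-th power sums and integrals are replaced by suprema.

(i) Let $t=1/(2n)$ and let $L=L_{\lfloor n/2\rfloor}$ be the operator of Proposition \ref{prop:kernel}. It maps into
$\Pi_n$ and reproduces $\Pi_{r-1}$. Let $\Xi$ be a maximal $t/8$-separated set. For $z\in\Xi$ write $B_z=B(z,t)$ and
$e_z=e(f;z,t)$, and let $q_z$ attain the infimum in $e_z$.

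Let $z,y\in\Xi$ and $R=1+\sd(z,y)/t$. Divide the parameter interval of the path from $z$ to $y$ into
$N=\lceil64R^2\rceil$ equal parts, and replace each division point by a nearest point of $\Xi$. This gives
$z=u_0,\dots,u_N=y$ in $\Xi\cap B(z,Rt)\cap B(y,Rt)$ with $\sd(u_i,u_{i+1})\le3t/8$. The ball $B(u_i,t/2)$ lies in
$B_{u_i}\cap B_{u_{i+1}}$, so the mean of $|q_{u_i}-q_{u_{i+1}}|$ over it is at most $c(e_{u_i}+e_{u_{i+1}})$. Apply
Lemma \ref{lem:remez} to these differences and add. We get
$$
 \frac1{\sw(B_y)}\int_{B_y}|f-q_z|\dd\sw\le e_y+\sup_{B_y}|q_y-q_z|\le cR^{\kappa+2}\max_{u\in\Xi\cap B(z,Rt)}e_u.
$$
Every $u$ in this maximum satisfies $\Phi_n(z,y)\le c\,\Phi_n(z,u)$. Hence, for $x\in B_z$,
$$
 |L(f-q_z)(x)|\le c\sum_{y\in\Xi}\frac{\Phi_n(z,y)^\theta}{\sw(B_y)}\int_{B_y}|f-q_z|\dd\sw
 \le c\sum_{u\in\Xi}\Phi_n(z,u)^{\theta/2}e_u.
$$
On $B_z$ we write $f-Lf=(f-q_z)-L(f-q_z)$. By H\"older's inequality and \eqref{sum},
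$$
 \|f-Lf\|_p^p\le c\sum_{z\in\Xi}\sw(B_z)\sum_{u\in\Xi}\Phi_n(z,u)^{\theta/2}e_u^p\le c\sum_{u\in\Xi}\sw(B_u)e_u^p.
$$
For $x\in B_u$ we have $e_u\le c\,e(f;x,2t)$, and the balls $B_u$ have bounded overlap. The last sum is therefore at
most $c\,\omega_r(f,1/n)_p^p$.

(ii) Let $P\in\Pi_m$ with $1\le m\le n$, let $x\in\Omega$, and put $H=1-(1-G_m(x,\cdot))^r$. Then
$0\le H\le rG_m(x,\cdot)$, so $\|PH\|_\infty\le cP_m^*(x)$. By \eqref{bern}, $0\le1-H\le c(m/n)^r$ on $B(x,1/n)$.
Assertion B applied to $PH\in\Pi_{(r+1)m}$ gives $e(P;x,1/n)\le c(m/n)^rP_m^*(x)$. By Lemma \ref{lem:local},
$$
 \omega_r(P,1/n)_p\le c(m/n)^r\|P\|_p.
$$
The modulus is subadditive, vanishes on constants, and satisfies $\omega_r(f,t)_p\le c\|f\|_p$ by Fubini's theorem.
Let $2^J\le n<2^{J+1}$. Telescoping best approximants of degrees $0,1,2,4,\dots,2^J$ gives
$$
 \omega_r(f,1/n)_p\le cE_{2^J}(f)_p+cn^{-r}\sum_{j=0}^J2^{jr}E_{\lfloor2^{j-1}\rfloor}(f)_p,
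$$
and (ii) follows because $E_k(f)_p$ is nonincreasing.
\end{proof}

\section{Homogeneous spaces on convex bodies and conic domains}

We verify the hypotheses of the last two sections for convex bodies in the first subsection, and for conic domains in
the second. The third subsection decides when the kernel \eqref{cutoff} is highly localized, and the fourth returns to
the $K$-functional.

\subsection{Convex bodies}
Let $\Omega\subset\RR^d$ be a convex body. Since $\rho$ is affine invariant, John's theorem lets us assume that
$\BB^d\subset\Omega\subset d\,\BB^d$. Let $\ell$ range over the functions
$\ell(x)=\la x,\xi\ra-\min_{z\in\Omega}\la z,\xi\ra$ with $\|\xi\|=1$. Then $0\le\ell\le2d$ on $\Omega$ and
$\ell(0)\ge1$. Put
$$
 \varrho(x,y)=\max_\ell\big|\sqrt{\ell(x)}-\sqrt{\ell(y)}\big|.
$$
Dai and Prymak \cite[Theorems 2.1 and 2.3]{DP} proved that $|P(x)-P(y)|\le cn\varrho(x,y)\|P\|_\infty$ for
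$P\in\Pi_n$, and that Lebesgue measure is doubling with respect to $\varrho$.

\begin{prop}\label{prop:convex}
We have $\varrho\sim\rho$, and Assertions A and B hold with $\sd=\varrho$ for every $r$.
\end{prop}

\begin{proof}
Lemma \ref{lem:sep} gives $\rho\le c\varrho$. Taking $P=1-\ell/d$ in \eqref{dubiner} and using
$\arccos(1-2u)=2\arcsin\sqrt u$ gives $\varrho\le c\rho$.

For Assertion A, take the segment from $x$ to $y$. If $0\le a\le b$, the function $g(s)=\sqrt{(1-s)a^2+sb^2}$ is
increasing and concave, so $g(s+h)-g(s)\le g(h)-g(0)\le\sqrt h\,(b-a)$. This is the first condition. The second is
the equivalence of norms on polynomials of fixed degree in one variable.

For Assertion B, let $u\in\RR^d$, $z\in\Omega$, and
$|u|_z=\max_\ell|\partial_u\ell|/(\sqrt{\ell(z)}+1/n)$. We claim that
\begin{equation}\label{deriv}
 |\partial_uP(z)|\le cn|u|_z\|P\|_\infty,\qquad P\in\Pi_{2n}.
\end{equation}
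Let $\lambda=1+n^{-2}$. Chebyshev's inequality on segments from the origin shows that $P(\lambda\,\cdot)$ has norm at
most $c\|P\|_\infty$ on $\Omega$. The interior point $w=z/\lambda$ satisfies $\ell(w)\ge(\ell(z)+n^{-2})/2$, so
$\varrho(w,w+su)\le c|s||u|_z$ for small $s$. Apply \eqref{bern} to $P(\lambda\,\cdot)$ at these two points and let
$s\to0$. This proves \eqref{deriv}.

For $P\in\Pi_n$ and $G=G_n(z,\cdot)$, we have $\partial_uP(z)=\partial_u(PG)(z)-P(z)\partial_uG(z)$. Hence
\eqref{deriv} improves to $|\partial_uP(z)|\le cn|u|_zP_n^*(z)$. Now let $u=y-x$ with $\varrho(x,y)<t\le1/n$. Then
$|\partial_u\ell|\le t(2\sqrt{\ell(x)}+t)$, so $|u|_z\le2t(1+n\varrho(x,z))$. By induction on $k$,
$$
 |\partial_u^kP(z)|\le c_k(nt)^k\big(1+n\varrho(x,z)\big)^k\|P\|_\infty,\qquad z\in\Omega.
$$
The segment from $x$ to $y$ lies in $B(x,t)$. So Assertion B holds with $q$ the Taylor polynomial of $P$ at $x$ of
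degree $r-1$.
\end{proof}

\subsection{Distance and doubling weights on conic domains}
Let $d\ge2$. We treat the two domains together by writing
$$
 \Omega=\{(t\xi,t):0\le t\le1,\ \xi\in Y\},\qquad Y=\Sph^{d-1}\ \text{ or }\ Y=\BB^d.
$$
Let $\sd_Y$ be the geodesic distance, where $\BB^d$ is identified with the upper hemisphere of $\Sph^d$. Let
$\sd_{[0,1]}(t,s)=|\arcsin\sqrt t-\arcsin\sqrt s|$. The distance of \cite{X21} between $(t\xi,t)$ and $(s\eta,s)$ is
given by
$$
 \cos\sd=\sqrt{ts}\,\cos\big(\tfrac12\sd_Y(\xi,\eta)\big)+\sqrt{1-t}\sqrt{1-s}.
$$
Thus $1-\cos\sd=1-\cos\sd_{[0,1]}+\sqrt{ts}\,(1-\cos\frac12\sd_Y)$. Since
$|(ts)^{1/4}-\sqrt t|\le|\sqrt s-\sqrt t|\le\sd_{[0,1]}(t,s)$, it follows that
\begin{equation}\label{prod}
 \sd\sim\sd_{[0,1]}(t,s)+\sqrt t\,\sd_Y(\xi,\eta).
\end{equation}

\begin{prop}\label{prop:cone}
On $\VV_0^{d+1}$ and $\VV^{d+1}$ we have $\sd\sim\rho$, and Assertions A and B hold for every $r$.
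\end{prop}

\begin{proof}
Consider two points of the surface. Identify a plane containing $\xi$ and $\eta$ with $\mathbb C$, so that $\xi=1$
and $\eta=e^{i\vartheta}$ with $0\le\vartheta\le\pi$. The map $F(\zeta,h)=(\zeta^2,|\zeta|^2)$ sends
$\Sph^2\subset\mathbb C\times\RR$ into the surface, and
$$
 \cos\sd\big(F(\zeta,h),F(\zeta',h')\big)=|\operatorname{Re}\zeta\overline{\zeta'}|+|hh'|.
$$
So $F$ does not increase distances. Our two points are the images of $(\sqrt t,\sqrt{1-t})$ and
$(\sqrt s\,e^{i\vartheta/2},\sqrt{1-s})$, whose geodesic distance is exactly $\sd\le\pi/2$. Let $\gamma$ be the image
of the arc joining them. Along $\gamma$, every $P\in\Pi_n$ is a trigonometric polynomial of degree at most $2n$ in the
arc length $\sigma$. Bernstein's inequality and Lemma \ref{lem:sep} give $\rho\le c\,\sd$. The same path gives
Assertion A, since the substitution $\tan(\sigma/2)$ reduces the second condition to algebraic polynomials of
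fixed degree. For the solid cone, lift the two points to $\VV_0^{d+2}$ by $\xi\mapsto(\xi,\sqrt{1-\|\xi\|^2})$ and
project the path back. The lift preserves distances and the projection does not increase them.

For the lower bound on $\rho$, note that $t$ and $(t-\la x,e\ra)/2$ with $\|e\|=1$ take values in $[0,1]$ on
$\Omega$. By \eqref{dubiner}, $\sd_{[0,1]}(t,s)\le\rho/2$, and then
$$
 \sqrt t\,\Big|\sqrt{1-\la\xi,e\ra}-\sqrt{1-\la\eta,e\ra}\Big|\le c\rho.
$$
Take $e$ first in the direction of $\xi-\eta$, and then in that of the longer of $\xi$ and $\eta$. Since
$\sd_Y(\xi,\eta)\le c\big(\|\xi-\eta\|+|\sqrt{1-\|\xi\|}-\sqrt{1-\|\eta\|}|\big)$, we get $\sqrt t\,\sd_Y\le c\rho$.
Hence $\sd\le c\rho$ by \eqref{prod}.

The solid cone is a convex body, so it satisfies Assertion B. On the surface, expand $P\in\Pi_n$ in terms
$t^k\|x\|^{2i}H(x)$ with $H$ homogeneous and harmonic, and replace $\|x\|^2$ by $t^2$. This gives an extension of $P$
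of degree at most $n$ that is harmonic in $x$. By the maximum principle, its norm on $\VV^{d+1}$ equals the norm of
$P$ on $\VV_0^{d+1}$. The two distances agree on the surface, so Assertion B is inherited.
\end{proof}

In the coordinates $(t,\xi)$, the Jacobi weights define, up to a constant, the measure
\begin{equation}\label{jac}
 \dd\sw=t^b(1-t)^\gamma\dd t\dd\sigma(\xi),\qquad b>-1,\quad\gamma>-1.
\end{equation}
On the surface, $\sigma$ is the surface measure of $\Sph^{d-1}$, $b=\beta+d-1$, and we put $\lambda=\frac{d-2}2$. On
the solid cone, $\dd\sigma=(1-\|\xi\|^2)^{\mu-1/2}\dd\xi$ with $\mu>-\frac12$, $b=\beta+2\mu+d-1$, and we put
$\lambda=\mu+\frac{d-1}2$. Both factors in \eqref{jac} are doubling, for $\sd_{[0,1]}$ and $\sd_Y$ respectively. By
\eqref{prod}, a ball of radius $h$ about $(t\xi,t)$ lies between two sets of the form
$\{\sd_{[0,1]}(t,s)<ch,\ \sqrt t\,\sd_Y(\xi,\eta)<ch\}$. Hence $\sw$ is doubling. We have proved the following.

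\begin{thm}\label{thm:cones}
Theorems \ref{thm:main} and \ref{thm:approx} hold for every doubling measure on $\VV_0^{d+1}$, on $\VV^{d+1}$, and on
any convex body. In particular, they hold for all integrable Jacobi weights on the two conic domains, including the
surface measure, and for Lebesgue measure on every convex body.
\end{thm}

\subsection{Kernels defined by a cut-off function}

\begin{thm}\label{thm:cutoff}
For the measure \eqref{jac}, the kernels \eqref{cutoff} are highly localized if and only if $b=2\lambda$, that is,
$\beta=-1$ on the surface and $\beta=0$ on the solid cone. In all other cases \eqref{A1} fails.
\end{thm}

We recall the orthogonal structure from \cite{DX,X20}. The orthogonal polynomials of degree $m$ for $\sigma$ are
eigenfunctions, with eigenvalue $-m(m+2\lambda)$, of a second order differential operator $D_Y$. It is the
Laplace--Beltrami operator on the sphere, and $\Delta-\la\xi,\nabla\ra^2-2\lambda\la\xi,\nabla\ra$ on the ball. Let
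$Y_m$ run over an orthonormal basis of these polynomials, and let $p_{k,m}$ be the orthonormal polynomials for
$t^{b+2m}(1-t)^\gamma$ on $[0,1]$. Then the functions
\begin{equation}\label{basis}
 p_{k,m}(t)\,t^mY_m(\xi)
\end{equation}
are orthogonal polynomials of degree $k+m$ and form an orthonormal basis of $L^2(\sw)$.

\begin{proof}[Proof of necessity]
Let $u,v\ge0$ be smooth nonzero functions of $\xi_1$ with disjoint compact supports in $(-1,1)$. Let $c_m$ be the
inner product in $L^2(\sigma)$ of their components of degree $m$. The $c_m$ decay faster than any power of $m$.
Since $D_Y$ is local,
\begin{equation}\label{moments}
 \sum_mc_m=0,\qquad\sum_mm(m+2\lambda)c_m=0.
\end{equation}
The components of $u$ and $v$ are multiples of the Gegenbauer polynomials $C_m^\lambda(\xi_1)$, or of Chebyshev
polynomials if $\lambda=0$. By the product formula and the generating function, the Poisson kernel of these
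polynomials at $(s,s')$ is a constant times an average over $y\in[-1,1]$ of
$$
 \frac{1-r^2}{\big(1-2r\big[ss'+y\sqrt{1-s^2}\sqrt{1-s'^2}\big]+r^2\big)^{\lambda+1}}.
$$
On the supports of $u$ and $v$ the denominator stays away from zero. Hence $\sum c_mr^m=(1-r^2)F(r)$, where $F$ is
continuous at $1$ and $F(1)>0$. It follows that $\sum mc_m=-2F(1)\ne0$.

We compute in two ways the quantity
$$
 J_n=\int_0^1\!\int_Y\!\int_Y\CL_n\big((t\xi,t),(t\eta,t)\big)u(\xi)v(\eta)\dd\sigma(\xi)\dd\sigma(\eta)\;t^{b+1}(1-t)^\gamma\dd t.
$$
By \eqref{basis}, $J_n=\sum_mc_m\tau_n(m)$, where
$$
 \tau_n(m)=\sum_{k\ge0}\wh a\Big(\frac{k+m}n\Big)\int_0^1t\,p_{k,m}(t)^2\,t^{b+2m}(1-t)^\gamma\dd t,
 \qquad 0\le\tau_n(m)\le2n.
$$
The integral is the diagonal coefficient in the three-term relation of the Jacobi polynomials. With $A=b+2m$, it
equals $\frac12+s_k-s_{k+1}$, where
$$
 s_0=\frac{A-\gamma}4,\qquad s_k=\frac{A^2-\gamma^2}{4(2k+A+\gamma)}\quad(k\ge1).
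$$
For $m\le n$, we write $\wh a=1-(1-\wh a)$ in the telescoping part and obtain
$$
 \tau_n(m)=\frac12\sum_{\nu\ge0}\wh a\Big(\frac\nu n\Big)-\frac m2+\frac{A-\gamma}4-(A^2-\gamma^2)B_n=C_n-4B_n\,m(m+b).
$$
Here $C_n=O(n)$ does not depend on $m$, and
$$
 B_n=\sum_{\nu>n}\frac{1-\wh a(\nu/n)}{2(2\nu+b+\gamma)(2\nu+b+\gamma+2)}\sim\frac1n.
$$
By \eqref{moments} and the decay of $c_m$,
\begin{equation}\label{Jn}
 J_n=-4(b-2\lambda)B_n\sum_mmc_m+O(n^{-2}).
\end{equation}

Now assume \eqref{A1}, and let $o$ be the apex. For $z=(t\xi,t)$ and $z'=(t\eta,t)$ with $u(\xi)v(\eta)\ne0$,
\eqref{prod} gives $\sd(z,z')\sim\sqrt t\sim\sd(z,o)$. Since $t\le n^{-2}(1+n\sqrt t)^2$, a large $\kappa$ yields
$$
 |J_n|\le\frac c{n^2}\int_\Omega\big(1+n\sd(z,o)\big)^{2+\alpha-\kappa}\frac{\dd\sw(z)}{\sv_n(z)}\le\frac c{n^2}.
$$
This is compatible with \eqref{Jn} only if $b=2\lambda$.
\end{proof}

For the rest of the paper let $b=2\lambda$, and put $\omega=(b+\gamma+1)/2>0$. By \cite{X20}, the orthogonal
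polynomials of degree $k$ are eigenfunctions, with eigenvalue $-k(k+2\omega)$, of
$$
 \fD=t^{-b}(1-t)^{-\gamma}\,\partial_t\big(t^{b+1}(1-t)^{\gamma+1}\partial_t\big)+t^{-1}D_Y,
$$
where $\partial_t$ is taken at fixed $\xi$. Sufficiency in Theorem \ref{thm:cutoff} follows from Corollary
\ref{cor:A2} and the next lemma. Its proof is the finite propagation speed method of \cite{CGT}; see also \cite{CKP}.

\begin{lem}\label{lem:mult}
Let $g_n\in C^\infty[0,\infty)$ be supported in $[0,2]$ and constant on $[0,\frac12]$. Assume that the derivatives of
each order $\ge0$ are bounded uniformly in $n$. Then the kernels $T_n=\sum_kg_n(k/n)P_k$ satisfy \eqref{A1}.
\end{lem}

\begin{proof}
For smooth $f$ and $g$, integration by parts gives $\int g\,\fD f\dd\sw=-\int\Gamma(f,g)\dd\sw$, where
$$
 \Gamma(f,g)=t(1-t)\,\partial_tf\,\partial_tg+t^{-1}\la\nabla_Yf,\nabla_Yg\ra
$$
and $\nabla_Y$ is the Riemannian gradient for $\sd_Y$. The boundary terms vanish because $b,\gamma>-1$ and
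$\mu>-\frac12$. Write $\Gamma(f)=\Gamma(f,f)$. By \eqref{bern} and \eqref{prod},
$\Gamma(q)\le cm^2\|q\|_\infty^2$ for $q\in\Pi_m$.

Let $\CH=(\omega^2-\fD)^{1/2}$, which acts as $k+\omega$ in degree $k$. For polynomials $f$ and $h$, let
$U(s)=\CH^{-1}\sin(s\CH)f$ and
$$
 \mathcal E(s)=\int_\Omega e^h\big(U'^2+\Gamma(U)+\omega^2U^2\big)\dd\sw.
$$
Since $U''=\fD U-\omega^2U$, we have $\mathcal E'=-2\int e^hU'\,\Gamma(h,U)\dd\sw$. Therefore
$|\mathcal E'|\le M\mathcal E$ with $M=\sup\Gamma(h)^{1/2}$, and so
\begin{equation}\label{energy}
 \int_\Omega e^h\big(\cos(s\CH)f\big)^2\dd\sw\le e^{M|s|}\int_\Omega e^hf^2\dd\sw.
\end{equation}
By density this holds for all $f\in L^2(\sw)$.

Let $x\ne y$ and $R=\sd(x,y)$, and take $q$ from Lemma \ref{lem:sep}. For a small fixed $\delta$, the balls
$E=B(x,\delta R)$ and $F=B(y,\delta R)$ satisfy $\inf_Eq-\sup_Fq\ge\frac14$. With $h=\tau q$, \eqref{energy} gives
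$\|\one_E\cos(s\CH)\one_F\|^2\le e^{\tau(c|s|/R-1/4)}$ in operator norm. Letting $\tau\to\infty$ shows that
$\one_E\cos(s\CH)\one_F=0$ for $|s|<\delta'R$, where $\delta'>0$ is fixed.

We have $T_n=\tilde g_n(\CH/n)$ with $\tilde g_n(s)=g_n(\max\{|s|-\omega/n,0\})$. These even functions form a bounded
set in $C_c^\infty(\RR)$. By Fourier inversion, $T_n=\int_\RR\chi_n(s)\cos(s\CH/n)\dd s$ with
$|\chi_n(s)|\le c_\kappa(1+|s|)^{-\kappa-1}$. Hence
$$
 \|T_n\|\le c,\qquad\|\one_ET_n\one_F\|\le c_\kappa(1+nR)^{-\kappa}.
$$
Let $k_x=L_{2n}(x,\cdot)$, with $L_{2n}$ from Proposition \ref{prop:kernel}. Then $T_n(x,y)=\la T_nk_y,k_x\ra$ and
$$
 \|k_x\|_2\le c\,\sv_n(x)^{-1/2},\qquad\|(1-\one_E)k_x\|_2\le c_\kappa(1+nR)^{-\kappa}\sv_n(x)^{-1/2}.
$$
The same holds for $k_y$ and $F$. Splitting $k_x$ along $E$ and $k_y$ along $F$ gives \eqref{A1}. For $x=y$, the
bounds on $\|T_n\|$ and $\|k_x\|_2$ suffice.
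\end{proof}

\subsection{Characterization by the $K$-functional}
For real $r>0$, let $(-\fD)^{r/2}$ be the multiplier $(k(k+2\omega))^{r/2}$. As in \cite{X21}, define
$$
 K_r(f,t)_p=\inf\big\{\|f-g\|_p+t^r\|(-\fD)^{r/2}g\|_p:\ g\in L^p(\sw),\ (-\fD)^{r/2}g\in L^p(\sw)\big\}.
$$

\begin{thm}
Let $\sw$ be $\sw_{-1,\gamma}$ on $\VV_0^{d+1}$ or $W_{0,\gamma,\mu}$ on $\VV^{d+1}$, with $\gamma>-1$ and
$\mu>-\frac12$. For $r>0$, $1\le p\le\infty$, $f\in L^p(\sw)$ and $n\ge1$,
$$
 E_n(f)_p\le cK_r(f,1/n)_p\qquad\text{and}\qquad K_r(f,1/n)_p\le cn^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_p.
$$
\end{thm}

\begin{proof}
Let $\Delta_j=\CL_{2^j}-\CL_{2^{j-1}}$ for $j\ge0$, where $\CL_{1/2}$ is the projection onto the constants. Lemma
\ref{lem:mult}, applied to $g_n(s)=(\wh a(s)-\wh a(2s))\,(s(s+2\omega/n))^{\pm r/2}$, gives
$$
 \|(-\fD)^{r/2}\Delta_jg\|_p\le c2^{jr}\|g\|_p,\qquad\|\Delta_jg\|_p\le c2^{-jr}\|(-\fD)^{r/2}g\|_p.
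$$
The operators $\CL_n$ are uniformly bounded on $L^p(\sw)$ and reproduce $\Pi_n$, so $\CL_ng\to g$. Summing the second
inequality over $2^{j+1}>n$ gives $E_n(g)_p\le cn^{-r}\|(-\fD)^{r/2}g\|_p$, and the direct estimate follows. Summing
the first over $2^j<2m$ gives $\|(-\fD)^{r/2}P\|_p\le cm^r\|P\|_p$ for $P\in\Pi_m$. The inverse estimate follows by
the telescoping argument in the proof of Theorem \ref{thm:approx}.
\end{proof}

\end{document}
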